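# Jordan decomposition of valuations without continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tradacete and Villanueva proved that a continuous valuation on star bodies, and later on any Banach lattice, is a difference of positive continuous valuations. We show that continuity is not needed. Every Borel measurable valuation on a Banach lattice has an explicit minimal decomposition into positive valuations, even if it is not locally bounded. The decomposition preserves symmetries and continuity, and preserves measurability in the separable case. Without measurability, we decompose every order bounded valuation on an arbitrary vector lattice. We deduce that a rotation invariant valuation on star bodies is decomposable if and only if it is bounded on bounded sets. We also obtain integral representations of all Borel valuations, and of all upper semicontinuous valuations, on star bodies.

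## 1. Introduction

Let $E$ be a real vector lattice. A *valuation* is a map $V:E_+\to\mathbb R$ with
$$V(0)=0,\qquad V(f\vee g)+V(f\wedge g)=V(f)+V(g).$$
It is *positive* if $V\ge0$, and *decomposable* if it is a difference of two positive valuations.

Let $n\ge2$, let $S=S^{n-1}$, and let $\sigma$ be normalized Lebesgue measure on $S$. Radial functions identify the star bodies in $\mathbb R^n$, with the radial metric, with $C(S)_+$. Union and intersection become $\vee$ and $\wedge$.

### Known results

Tradacete and Villanueva [8] proved that a continuous valuation on star bodies is a difference of positive continuous valuations, which are rotation invariant if the given one is. Using [7], they deduced that the continuous rotation invariant valuations are the maps $f\mapsto\int\theta(f)\,d\sigma$ with $\theta$ continuous. The strongest later results known to me are the following.

* Every **continuous** valuation on a Banach lattice is bounded on order intervals and is a difference of positive continuous valuations [10, Proposition 3.2 and Theorem 3.5].
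* Every **continuous** valuation on star bodies has the form $\int\theta(x,f(x))\,d\mu(x)$, with $\theta$ continuous in the second variable [9, Theorem 1.1]. Ibáñez-Marcos, Ludwig, Tradacete and Villanueva [5] extended this to weak\* continuous valuations with values in the positive measures.

The decomposition in [8, 10] is $V=P-(P-V)$, where
$$P(f)=\sup\{V(g):0\le g\le f\}.$$
Without continuity, $P$ can be infinite, and when finite it need not be a valuation. Even for continuous $V$, this decomposition is not minimal. Section 7 gives examples.

### New results

Let $E$ be a Banach lattice. Call a sequence $(u_k)_{k\ge1}$ in $E_+$ *admissible* if its terms are pairwise disjoint and $u_k\le2^{-k}e$ for some fixed $e\in E_+$. Call a valuation $V$ *$\sigma$-additive* if
$$V\Big(g+\sum_{k\le m}u_k\Big)\longrightarrow V\Big(g+\sum_{k=1}^\infty u_k\Big)$$
for every $g\in E_+$ and every admissible sequence.

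**Theorem 1.** *Let $E$ be a Banach lattice.*

**(a)** *Every Borel measurable valuation on $E_+$ is $\sigma$-additive.*

*Now let $V$ be any $\sigma$-additive valuation on $E_+$.*

**(b)** *The limits in*
$$V_+(f)=\sup_{h\in E_+}\ \lim_{k\to\infty}V(f\wedge kh),\qquad V_-=(-V)_+\tag{1}$$
*exist. The maps $V_\pm$ are finite, positive, $\sigma$-additive valuations, and $V=V_+-V_-$. They are invariant under every vector lattice automorphism that preserves $V$.*

**(c)** *If $V=W_1-W_2$ with $W_1,W_2$ positive $\sigma$-additive valuations, then $W_1\ge V_+$ and $W_2\ge V_-$.*

**(d)** *For all $f,g\in E_+$,*
$$\inf_{f\wedge g\le w\le f\vee g}\big(V(w)-V(g)\big)\le V_+(f)-V_+(g)\le\sup_{f\wedge g\le w\le f\vee g}\big(V(w)-V(g)\big).$$
*In particular, $V_\pm$ are continuous at every point where $V$ is, with the same modulus of continuity.*

**(e)** *If $E$ is separable and $V$ is Borel, then $V_\pm$ are Borel.*

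Thus **every Borel valuation on star bodies is a difference of positive Borel valuations**, and the least possible positive part is
$$V_+(L)=\sup_{M\text{ star body}}\ \lim_{k\to\infty}V(L\cap kM).$$
Theorem 1 contains the decomposition theorems of [8, 10]. It also shows that the continuous valuations on any Banach lattice form a vector lattice under the pointwise order, as do the Borel valuations on any separable one. For continuous valuations that have a kernel representation as in [9, 10], the minimal decomposition can also be read off from the kernel.

The next theorem uses no topology and allows vector values.

**Theorem 2.** *Let $E$ be any vector lattice and $Y$ a Dedekind complete vector lattice. Let $V:E_+\to Y$ be a valuation that maps order intervals to order bounded sets. Then*
$$V^\sharp(f)=\inf_{c>1}\ \sup_{0\le g\le cf}V(g)$$
*is an increasing valuation. Moreover, $V=V^\sharp-(V^\sharp-V)$ is a decomposition into positive valuations, both invariant under every vector lattice automorphism of $E$ that preserves $V$.*

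For invariant valuations on star bodies, this leads to an exact criterion.

**Theorem 3.** *A rotation invariant valuation on star bodies is decomposable if and only if it is bounded on bounded sets. In that case both parts can be chosen rotation invariant. There also exist valuations on star bodies that are not decomposable.*

Finally, we extend the representation theorems of [7, 8, 9].

**Theorem 4.** *Let $V:C(S)_+\to\mathbb R$.*

**(a)** *$V$ is a Borel valuation if and only if $V(f)=\int Tf\,d\mu$ for a finite Borel measure $\mu$ and a Borel map $T:C(S)_+\to L^1(\mu)$ such that $T0=0$ and $Tf=Tg$ a.e. on $\{f=g\}$. The representation can be chosen so that $V_\pm(f)=\int(Tf)^\pm d\mu$.*

**(b)** *$V$ is an upper semicontinuous valuation if and only if*
$$V(f)=\int_S\theta(x,f(x))\,d\mu(x),$$
*where $\mu$ is a finite Borel measure and $\theta:S\times[0,\infty)\to\mathbb R$ is a Borel function with the following properties:*

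* *$\theta(x,0)=0$ and $\theta(x,\cdot)$ is upper semicontinuous, for every $x$;*
* *for each $R$ there is a finite set $F\subset S$ such that $\theta$ is bounded on $(S\setminus F)\times[0,R]$.*

**(c)** *$V$ is an upper semicontinuous rotation invariant valuation if and only if $V(f)=\int\theta(f)\,d\sigma$ for a locally bounded, upper semicontinuous $\theta:[0,\infty)\to\mathbb R$ with $\theta(0)=0$.*

### Method and credit

The main step is Proposition 7. It shows that, on the positive part of the unit ball of $C(X)$, a Borel valuation satisfies $|V(f)-V(g)|\le\nu(\{f\ne g\})$ for a measure $\nu$ that is finite off a finite set. Lusin's theorem then replaces uniform approximation.

Several ingredients are borrowed.

* Section 2 rests on Christensen's theorem [4] that a Borel finitely additive function on $2^{\mathbb N}$ is countably additive. We include a proof.
* The definition of the control measure comes from [7], and the use of Radon–Nikodym derivatives from [9].
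* Lemma 6 is in the spirit of the Bade–Curtis boundedness theorem [2].
* Averaging over many disjoint cuts is De Giorgi's slicing device.
* The kernel in Section 6 is constructed in the spirit of Buttazzo and Dal Maso [3].

## 2. Measurability implies $\sigma$-additivity

If $g,u,v\in E_+$ and $u\wedge v=0$, the valuation identity for $g+u$ and $g+v$ gives
$$V(g+u+v)-V(g+v)=V(g+u)-V(g).\tag{2}$$
Thus $u\mapsto V(g+u)-V(g)$ is additive on finite disjoint sums.

**Proof of Theorem 1(a).** Fix $g$ and an admissible sequence $(u_k)$. For $A\subset\mathbb N$ put
$$\tau(A)=V\Big(g+\sum_{k\in A}u_k\Big)-V(g).$$
By (2), $\tau$ is finitely additive. The sum depends continuously on $A\in2^{\mathbb N}$, so $\tau$ is Borel. With $N_m=\{k:k>m\}$, we must show that $\tau(N_m)\to0$.

There is a comeager set $G\subset2^{\mathbb N}$ such that $\tau|_G$ is continuous. The set
$$G'=\{A\in G:A\triangle N_m\in G\text{ for all }m\}$$
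is also comeager. Since $A\triangle N_m\to A$, every $A\in G'$ satisfies
$$\tau(N_m)-2\tau(A\cap N_m)=\tau(A\triangle N_m)-\tau(A)\longrightarrow0.\tag{3}$$

The three maps $\{0,1,2\}^{\mathbb N}\to2^{\mathbb N}$ sending $\omega$ to $\omega^{-1}\{1\}$, $\omega^{-1}\{2\}$ and $\omega^{-1}\{1,2\}$ are continuous and open. The three preimages of $G'$ are therefore comeager, and they have a common point. So there are disjoint $A,B$ with $A,B,A\cup B\in G'$. Add (3) for $A$ and for $B$, and subtract (3) for $A\cup B$. The result is $\tau(N_m)\to0$. ∎

## 3. The control measure

In this section $X$ is a compact Hausdorff space and $V$ is a valuation on $C(X)_+$. Numbers also denote constant functions. Put $I=\{f\in C(X):0\le f\le1\}$. For open $U\subset X$ put
$$I(U)=\{f\in I:\operatorname{supp}f\subset U\},\qquad \alpha_\pm(U)=\sup_{f\in I(U)}\pm V(f),\qquad\beta=\alpha_++\alpha_-.$$
These set functions are increasing, with values in $[0,\infty]$.

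We use the following locality principle. Suppose that at each point of $X$ either ($f=f'$ and $g=g'$) or ($f=g$ and $f'=g'$). Then
$$V(f)-V(g)=V(f')-V(g').\tag{4}$$
Indeed, the pairs $(f,g')$ and $(f',g)$ have the same maximum and the same minimum.

**Lemma 5.** *If $U,W$ are open and $\beta(U)<\infty$, then $\alpha_\pm(U\cup W)\le\alpha_\pm(U)+\alpha_\pm(W)$.*

*Proof.* Let $f\in I(U\cup W)$. By Urysohn's lemma there is $\psi\in I$ equal to $0$ on $\operatorname{supp}f\setminus W$ and to $1$ on $\operatorname{supp}f\setminus U$. Take $N$ disjoint nondegenerate intervals $[s_j,t_j]\subset(0,1)$. Choose continuous $p_j,q_j:[0,1]\to[0,1]$ with
$$p_j\vee q_j=1,\qquad p_j=0\text{ on }[t_j,1],\qquad q_j=0\text{ on }[0,s_j].$$

Then $f_j'=f\,p_j(\psi)\in I(U)$, $f_j''=f\,q_j(\psi)\in I(W)$, and $f_j'\vee f_j''=f$. The functions $f_j'\wedge f_j''$ are pairwise disjoint, so their sum $b$ lies in $I(U)$. Summing the valuation identities gives
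$$NV(f)=\sum_jV(f_j')+\sum_jV(f_j'')-V(b).$$
Hence $\pm V(f)\le\alpha_\pm(U)+\alpha_\pm(W)+\beta(U)/N$. Let $N\to\infty$. ∎

Define the *singular set*
$$F=\{x\in X:\beta(U)=\infty\text{ for every open }U\ni x\}.$$

**Lemma 6.** *If $V$ is $\sigma$-additive or decomposable, then $F$ is finite and $\beta(X\setminus F)<\infty$.*

*Proof.* **Step 1.** For every $g\ge0$ and every admissible $(u_j)$,
$$\sup_j|V(g+u_j)-V(g)|<\infty.\tag{5}$$
If $V$ is $\sigma$-additive, then by (2) these differences are the terms of a convergent series. If $W$ is a positive valuation and $u=\sum u_j$, then
$$0\le W(g+u_j)\le W(g+u_j)+W(g+u-u_j)=W(g)+W(g+u).$$
This gives (5) for decomposable $V$.

**Step 2.** *There are no pairwise disjoint open sets $U_1,U_2,\dots$ and functions $f_j\in I(U_j)$ with $|V(f_j)|>j2^j$ for all $j$.*

Suppose there are. Sum the differences $V(f_j\wedge(a+2^{-j}))-V(f_j\wedge a)$ over $a=0,2^{-j},\dots,1-2^{-j}$. The sum is $V(f_j)$, so for some $a=a_j$ the difference has modulus greater than $j$. Put $u_j=(f_j-a_j)^+\wedge2^{-j}$. The valuation identity for $f_j\wedge(a_j+2^{-j})$ and the constant $a_j$ gives
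$$|V(a_j+u_j)-V(a_j)|>j.$$
The sequence $(u_j)$ is admissible.

Choose an infinite $J\subset\mathbb N$ along which $a_j$ converges to some $a_\infty$. Choose $\chi_j\in I(U_j)$ equal to $1$ on $\operatorname{supp}f_j$. Since the $U_j$ are disjoint, the series
$$g=a_\infty+\sum_{j\in J}(a_j-a_\infty)\chi_j$$
converges uniformly to an element of $I$. For $j\in J$ we have $g=a_j$ on $\operatorname{supp}u_j$. By (4), $|V(g+u_j)-V(g)|>j$ for $j\in J$, contradicting (5).

**Step 3.** Suppose an open set $O$ contains infinitely many points of $F$. Take two of them, with open neighbourhoods in $O$ having disjoint closures. For at least one of these neighbourhoods $U$, the set $O\setminus\overline U$ still contains infinitely many points of $F$. Iterating gives infinitely many disjoint open sets that meet $F$, contrary to Step 2. So $F$ is finite.

**Step 4.** Suppose $\beta(X\setminus F)=\infty$. By Lemma 5, every compact $C\subset X\setminus F$ has an open neighbourhood on which $\beta$ is finite. By Lemma 5 again, $\beta(X\setminus(F\cup C))=\infty$.

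Apply this inductively with $C=\bigcup_{i<j}\overline{U_i}$. Choose $f_j\in I(X\setminus(F\cup C))$ with $|V(f_j)|>j2^j$, and then an open $U_j\supset\operatorname{supp}f_j$ whose closure misses $F\cup C$. This contradicts Step 2. ∎

**Proposition 7.** *Let $V$ be $\sigma$-additive. There is a finite Radon measure $\nu$ on $X$ with $\nu(F)=0$ and $\nu(U)=\beta(U)$ for all open $U\subset X\setminus F$. Put $\bar\nu(A)=\nu(A)$ if $A\cap F=\emptyset$, and $\bar\nu(A)=\infty$ otherwise. Then*
$$|V(f)-V(g)|\le\bar\nu(\{f\ne g\})\qquad(f,g\in I).\tag{6}$$

*Proof.* **The measure.** Let $\Omega=X\setminus F$. By Lemmas 5 and 6 and compactness of supports, $\alpha_+$ is finite and countably subadditive on the open subsets of $\Omega$. Thus
$$\alpha^*(A)=\inf\{\alpha_+(U):A\subset U\subset\Omega,\ U\text{ open}\}$$
is an outer measure on $\Omega$ extending $\alpha_+$.

Let $U,W\subset\Omega$ be open. If $f\in I(U\cap W)$ and $h\in I(U\setminus\operatorname{supp}f)$, then $V(f)+V(h)=V(f+h)\le\alpha_+(U)$. Taking suprema over $h$ and then over $f$ gives
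$$\alpha_+(U\cap W)+\alpha^*(U\setminus W)\le\alpha_+(U).$$
Hence open sets are Carathéodory measurable. The resulting finite Borel measure is outer regular. It is inner regular on open sets, because $V(f)\le\alpha^*(\operatorname{supp}f)$ for $f\in I(\Omega)$. So it is Radon.

Do the same for $-V$, add the two measures, and extend by zero to $X$. This defines $\nu$.

**The estimate.** Suppose first that $\operatorname{supp}(f-g)\subset U\subset\Omega$ with $U$ open. Take $\chi\in I(U)$ equal to $1$ on this support. By (4),
$$|V(f)-V(g)|=|V(\chi f)-V(\chi g)|\le\nu(U).\tag{7}$$

To prove (6), we may compare both functions with $f\wedge g$, and so assume $g\le f$. Put $u=f-g$ and $U=\{u>0\}$. We may assume $U\subset\Omega$.

Choose continuous $\phi_k:[0,1]\to[0,1]$, $k\ge0$, vanishing outside $(2^{-k-1},2^{-k+1})$, with $\sum_k\phi_k=1$ on $(0,1]$. Put $u_k=u\,\phi_k(u)$. The even-indexed terms form an admissible sequence, and so do the odd-indexed terms. Let their sums be $p$ and $q$, so that $p+q=u$. Put
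$$p_m=u_0+u_2+\dots+u_{2m},\qquad q_m=u_1+u_3+\dots+u_{2m-1}.$$
Since $p-p_m$ and $q_m$ are disjoint, (2) gives
$$V(g+p_m+q_m)=V(g+p+q_m)-\big[V(g+p)-V(g+p_m)\big].$$
By $\sigma$-additivity, the right side tends to $V(g+p+q)=V(f)$. Also $\operatorname{supp}(p_m+q_m)\subset\{u\ge2^{-2m-1}\}\subset U$. Apply (7) to $g+p_m+q_m$ and $g$, and let $m\to\infty$. ∎

### Extension to Borel functions

Let $V$ still be $\sigma$-additive. Since $F$ is finite,
$$A_k\downarrow\emptyset\quad\Longrightarrow\quad\bar\nu(A_k)\to0.\tag{8}$$

Let $\varphi:X\to[0,1]$ be Borel. Lusin's theorem for the Radon measure $\nu+\sum_{x\in F}\delta_x$ gives $f_k\in I$ with $\bar\nu(\{f_k\ne\varphi\})\to0$. By (6), the limit
$$\bar V(\varphi)=\lim_kV(f_k)$$
exists and does not depend on the sequence. The valuation identity and (6) pass to the limit. So $\bar V$ is a valuation that extends $V|_I$ and satisfies (6).

If $f\le\varphi\le g$ with $f,g\in I$, we may replace $f_k$ by $(f_k\vee f)\wedge g$. Therefore
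$$\bar V(\varphi)\text{ lies in the closure of }\{V(w):w\in I,\ f\le w\le g\}.\tag{9}$$

For Borel $A\subset X$ define
$$m_\varphi(A)=\bar V(\varphi1_A).$$
This is real-valued and finitely additive, and $|m_\varphi(A)|\le\bar\nu(A)$. By (8), it is a finite signed measure. Write $m_\varphi=m_\varphi^+-m_\varphi^-$ for its Jordan decomposition. By definition,
$$m_\varphi=m_\psi,\text{ and hence }m_\varphi^\pm=m_\psi^\pm,\text{ on Borel subsets of }\{\varphi=\psi\}.\tag{10}$$

**Lemma 8.** *For $f\in I$ and $h\in C(X)_+$,*
$$\lim_kV(f\wedge kh)=m_f(\{h>0\}).$$
*Moreover, $\sup_h\pm m_f(\{h>0\})=m_f^\pm(X)$.*

*Proof.* The functions $f\wedge kh$ and $f1_{\{h>0\}}$ differ exactly on $\{0<kh<f\}$, and these sets decrease to $\emptyset$. The first claim follows from (8).

Let $A$ be Borel and $\varepsilon>0$. There are a compact $C$ and an open $U$ with $C\subset A\subset U$ and $\bar\nu(U\setminus C)<\varepsilon$. If $h\in I(U)$ equals $1$ on $C$, then $|m_f(A)-m_f(\{h>0\})|<\varepsilon$. This proves the second claim. ∎

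## 4. Proof of Theorem 1(b)–(e)

By Kakutani's theorem, the ideal generated by a nonzero $e\in E_+$ is lattice isomorphic to some $C(X)$, with $e$ corresponding to $1$ and $[0,e]$ to $I$ (see [1, Theorems 4.21 and 4.29]). The inclusion $C(X)\to E$ is continuous. So $V$ restricts to a $\sigma$-additive valuation on $C(X)_+$, and Section 3 applies. We call this *working below $e$*.

**(b)** For $k\ge1$ we have $f\wedge kh=f\wedge k(f\wedge h)$. Thus only $h\le f$ need be considered in (1). By Lemma 8 the limits exist, and working below **any** $e\ge f$,
$$V_\pm(f)=m_f^\pm(X).\tag{11}$$
Hence $V_\pm$ are finite and nonnegative, vanish at $0$, and satisfy $V_+-V_-=V$.

Given $f,g$, work below some $e\ge f\vee g$ and put $A=\{f\ge g\}$. By (10),
$$V_+(f\vee g)=m_f^+(A)+m_g^+(A^c),\qquad V_+(f\wedge g)=m_g^+(A)+m_f^+(A^c).$$
Adding shows that $V_+$ is a valuation. With $D=\{f\ne g\}$, (10) also gives
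$$|V_+(f)-V_+(g)|=|m_f^+(D)-m_g^+(D)|\le\bar\nu(D).\tag{12}$$

Let $g\in E_+$, let $(u_k)$ be admissible with $u_k\le2^{-k}e_0$, and work below some $e\ge g+e_0$. The series $\sum u_k$ converges uniformly on $X$. It differs from its $m$-th partial sum on $\bigcup_{k>m}\{u_k>0\}$, and these sets decrease to $\emptyset$. By (8) and (12), $V_+$ is $\sigma$-additive.

The same arguments apply to $V_-$. Invariance is immediate from (1).

**(c)** Since $V\le W_1$, formula (1) gives $V_+\le(W_1)_+$. Since $W_1\ge0$, it also gives $(W_1)_-=0$, so $(W_1)_+=W_1$. Finally, $W_2-V_-=W_1-V_+\ge0$.

**(d)** Work below some $e\ge f\vee g$. For every Borel set $A$,
$$m_f(A)-m_g(A)=\bar V(f1_A+g1_{A^c})-V(g).$$
By (9), this lies between the two bounds in the statement. Hence so does
$$\sup_Am_f(A)-\sup_Am_g(A)=V_+(f)-V_+(g).$$
The continuity assertion follows because $f\wedge g\le w\le f\vee g$ implies $\|w-g\|\le\|f-g\|$.

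**(e)** Let $H$ be a countable dense subset of $E_+$. We claim that
$$V_+(f)=\sup_{h'\in H,\ i\in\mathbb N}\ \lim_kV\big(f\wedge k(h'-f/i)^+\big).\tag{13}$$
The right side is a Borel function of $f$, so this suffices. The inequality $\ge$ is clear.

For the converse, fix $f,h\in E_+$. Choose $h_l\in H$ with $\|h_l-h\|\le4^{-l}$, and work below some
$$e\ge f+h+\sum_l2^l|h_l-h|.$$
Then $h_l\to h$ uniformly on $X$. For fixed $i$, a point that belongs to
$$\{f>0\}\cap\big(\{h_l>f/i\}\triangle\{h>0\}\big)$$
for infinitely many $l$ lies in $\{0<h\le f/i\}$. Since $m_f$ is concentrated on $\{f>0\}$, it follows that
$$\limsup_l\big|m_f(\{h_l>f/i\})-m_f(\{h>0\})\big|\le|m_f|(\{0<h\le f/i\}).$$
The right side tends to $0$ as $i\to\infty$. Lemma 8 now gives (13). ∎

## 5. Valuations without measurability

**Proof of Theorem 2.** Put $P(f)=\sup_{0\le g\le f}V(g)$. We claim that for $f_1,f_2\in E_+$ and $c>1$,
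$$P(f_1)+P(f_2)\le P(f_1\vee f_2)+P(f_1\wedge f_2)\le P(cf_1)+P(cf_2).\tag{14}$$

Grant this. Apply it to $cf_1,cf_2$ and take infima over $c>1$. All terms are increasing in $c$, so the infimum of each sum is the sum of the infima. Thus $V^\sharp$ satisfies the valuation identity. It is increasing, vanishes at $0$, dominates both $V$ and $0$, and has the stated invariance. So the theorem follows from (14).

The first inequality in (14) follows by applying the valuation identity to $g_1\in[0,f_1]$ and $g_2\in[0,f_2]$, as in [8].

For the second, take $0\le g\le f_1\vee f_2$ and $0\le h\le f_1\wedge f_2$. We must bound $V(g)+V(h)$. Replacing $(g,h)$ by $(g\vee h,g\wedge h)$, we may assume $h\le g$.

Every vector lattice embeds in a product of totally ordered vector spaces, namely its quotients by prime ideals [6, §33]. We may therefore check lattice relations coordinatewise.

For $1\le a<b\le c$, put $t=(a+b)/2$ and $M=t/(b-t)=t/(t-a)$. Define
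$$g'=h\vee\big(g\wedge M(bf_1-f_2)^+\big),\qquad g''=h\vee\big(g\wedge M(f_2-af_1)^+\big).$$
Both lie in $[h,g]$, and they have the following properties.

* **$g'\vee g''=g$.** Where $f_2\le tf_1$, we have $g\le tf_1\le M(bf_1-f_2)$. Where $f_2\ge tf_1$, we have $g\le f_2\le M(f_2-af_1)$.
* **$g'\le cf_1$.** Where $f_2\ge bf_1$, we have $g'=h\le f_1$. Elsewhere $g\le bf_1$.
* **$g''\le f_2$.** Where $f_2\le af_1$, we have $g''=h\le f_2$. Elsewhere $g\le f_2$.
* The element $w=g'\wedge g''-h$ lies in $[0,g-h]$ and vanishes except where $af_1<f_2<bf_1$.

Consequently
$$V(g)+V(h+w)=V(g')+V(g'')\le P(cf_1)+P(cf_2).$$

Do this for $N$ disjoint intervals $[a,b]\subset[1,c]$. The resulting elements $w_1,\dots,w_N$ are pairwise disjoint, so $h+\sum_jw_j\le g$. Summing the inequalities and using (2) gives
$$N\big(V(g)+V(h)-P(cf_1)-P(cf_2)\big)\le V(h)-V\Big(h+\sum_jw_j\Big)\le V(h)-\inf_{[0,g]}V.$$
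The last expression does not depend on $N$, and $Y$ is Archimedean. Hence $V(g)+V(h)\le P(cf_1)+P(cf_2)$, which proves (14). ∎

**Proof of Theorem 3.** If $V$ is rotation invariant and bounded on bounded sets, Theorem 2 gives an invariant decomposition.

Conversely, let $V$ be rotation invariant and decomposable, and fix $R>0$. By Lemma 6, the singular set of $f\mapsto V(Rf)$ is finite. It is rotation invariant and $n\ge2$, so it is empty. Lemma 6 then says that $V$ is bounded on $\{0\le f\le R\}$.

Finally, take an admissible sequence of nonzero functions $u_k\in C(S)$. They are linearly independent, so a Hamel basis argument gives a linear functional $\ell$ with $\ell(u_k)=k$. Its restriction to $C(S)_+$ is a valuation that violates (5). It is therefore not decomposable. ∎

## 6. Proof of Theorem 4

**(a)** If $T$ is as stated, then $T(f\vee g)+T(f\wedge g)=Tf+Tg$. So $\int Tf\,d\mu$ is a Borel valuation.

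Conversely, let $V$ be a Borel valuation. For each $R\in\mathbb N$, apply Section 3 to $f\mapsto V(Rf)$, obtaining $F_R$ and $\nu_R$. Choose a finite Borel measure $\mu$ and constants $C_R>0$ with
$$\nu_R+\sum_{x\in F_R}\delta_x\le C_R\,\mu\qquad\text{for every }R.\tag{15}$$
A suitably weighted sum of the measures on the left will do.

Lusin approximations with respect to $\mu$ are approximations with respect to every $\bar\nu_R$. The extensions for different $R$ are therefore consistent, and $\bar V(\varphi)$ and $m_\varphi$ are defined for all bounded Borel $\varphi\ge0$. By (15), $m_\varphi\ll\mu$. Put $T\varphi=dm_\varphi/d\mu$. Then
$$\bar V(\varphi)=\int T\varphi\,d\mu,\qquad T0=0,\qquad T\varphi=T\psi\ \text{ a.e. on }\{\varphi=\psi\},\tag{16}$$
and
$$|T\varphi|\le C_R\ \text{ a.e. on }S\setminus F_R\qquad\text{if }\varphi\le R.\tag{17}$$
The formula for $V_\pm$ follows from (11).

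It remains to show that $T$ is Borel on $C(S)_+$. Every open subset of $S$ has the form $\{h>0\}$. So by Lemma 8, $f\mapsto\int_ATf\,d\mu$ is Borel for open $A$. By Dynkin's lemma it is Borel for every Borel $A$.

Let $\mathcal A$ be a countable algebra generating the Borel sets. For each $v\in L^1(\mu)$,
$$\|Tf-v\|_1=\sup_{A\in\mathcal A}\int(1_A-1_{A^c})(Tf-v)\,d\mu$$
is Borel in $f$. Since $L^1(\mu)$ is separable, $T$ is Borel.

**(b)** The stated integrals are valuations. They are upper semicontinuous by Fatou's lemma on $S\setminus F$, the integral over $F$ being a finite sum.

Conversely, let $V$ be an upper semicontinuous valuation. It is Borel, so we have $\mu$ and $T$ as above. Let $\mathcal J$ be the countable family of nonempty intervals $(p,q)\cap[0,\infty)$ with $p,q\in\mathbb Q$. For $J\in\mathcal J$, let $\theta_J:S\to(-\infty,\infty]$ be a Borel version of the essential supremum of the family
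$$\{T\varphi:\ \varphi:S\to J\text{ Borel}\}.$$
This family is upward directed: by (16), gluing $\varphi$ on $\{T\varphi\ge T\psi\}$ to $\psi$ on the complement produces $T\varphi\vee T\psi$. So there are Borel functions $\varphi_{J,k}:S\to J$ with $T\varphi_{J,k}\uparrow\theta_J$ a.e. Define
$$\theta(x,s)=\inf\{\theta_J(x):s\in J\in\mathcal J\}.$$
This extended real function is jointly Borel and upper semicontinuous in $s$.

Fix $f\in C(S)_+$. On $\{f\in J\}$, the function $f$ agrees with a $J$-valued Borel function, so $Tf\le\theta_J$ a.e. there. Hence $Tf\le\theta(\cdot,f)$ a.e.

For the reverse inequality, fix $\varepsilon>0$. By upper semicontinuity and (9), there is $\delta>0$ such that $\bar V(\varphi)\le V(f)+\varepsilon$ for all Borel $\varphi\ge0$ with $|\varphi-f|\le\delta$. Partition $S$ into finitely many Borel sets $A_i$ with $f(A_i)\subset J_i$, where $J_i\in\mathcal J$ has length at most $\delta$. By monotone convergence and (16),
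$$\int\theta(x,f(x))\,d\mu\le\sum_i\int_{A_i}\theta_{J_i}\,d\mu=\lim_k\bar V\Big(\sum_i1_{A_i}\varphi_{J_i,k}\Big)\le V(f)+\varepsilon.$$
Since $\varepsilon$ is arbitrary,
$$\theta(\cdot,f)=Tf\quad\text{a.e., for every }f\in C(S)_+.\tag{18}$$

Outside a single Borel null set, the following hold:

* $\theta(\cdot,0)=0$, by (18);
* $\theta_J\le\theta_{J'}$ whenever $J\subset J'$;
* $|\theta_J|\le C_R$ off $F_R$ whenever $J\subset[0,R]$, by (17).

Redefine $\theta(x,\cdot)=0$ on that null set. Then $|\theta|\le C_R$ on $(S\setminus F_R)\times[0,R)$ for every $R$. Each $x\in F_R$ is an atom of $\mu$, so (18) for constant functions shows that $\theta(x,s)$ is finite for all $s$. Thus $\theta$ has all the required properties.

**(c)** Sufficiency follows from (b). Conversely, let $V$ be an upper semicontinuous rotation invariant valuation. Each $F_R$ is finite and invariant, hence empty. Each $\nu_R$ is invariant, hence a multiple of $\sigma$. So we may take $\mu=\sigma$ in (15).

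Then $\bar V$ is rotation invariant and $T$ commutes with rotations. Each $\theta_J$ is therefore a rotation invariant element of $L^\infty(\sigma)$, that is, a constant. With these constant versions, the kernel constructed in (b) does not depend on $x$, and it is locally bounded. ∎

## 7. Examples

**1. Borel valuations need not be locally bounded.** Fix $x\in S$. Put $V(f)=1/f(x)$ if $f(x)>0$, and $V(f)=0$ otherwise. This is a Borel valuation, and $P(1)=\infty$. It also shows that the singular set in Section 3 can be nonempty.

**2. The regularization in Theorem 2 is needed.** Let $x_k\to x$ be distinct points of $S\setminus\{x\}$. Let $p$ and $q$ be the $\{0,1\}$-valued finitely additive measures given by free ultrafilters containing the even and the odd integers, respectively. Then
$$V(f)=(p+q)\big(\{k:f(x_k)>1\}\big)-1_{[1,\infty)}(f(x))$$
is a bounded valuation. Choose disjoint $u,v\in C(S)_+$, with $u$ positive at the even-indexed points and $v$ positive at the odd-indexed ones. Then $P(1)=P(1+u)=P(1+v)=0$, but $P(1+u+v)=1$. So $P$ is not a valuation.

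**3. The decomposition of [8, 10] is not minimal.** For $V(f)=\int fe^{-f}d\sigma$ we have $V_+=V$ and $V_-=0$, whereas $P(2)-V(2)=e^{-1}-2e^{-2}>0$.

**4. Theorem 4(c) does not extend to Borel valuations.** The rotation invariant valuation
$$V(f)=\sum_{s>0}\sigma(\{f=s\})=\sigma\big(\{x:f(x)>0,\ \sigma(\{f=f(x)\})>0\}\big)$$
is Borel, by the measurability part of Fubini's theorem. It equals $1$ on positive constants and $0$ on $f(x)=2+x_1$. Hence it is not of the form $\int\theta(f)\,d\sigma$.

## References

1. C. D. Aliprantis and O. Burkinshaw, *Positive Operators*, Springer, 2006.
2. W. G. Bade and P. C. Curtis, *Homomorphisms of commutative Banach algebras*, Amer. J. Math. 82 (1960).
3. G. Buttazzo and G. Dal Maso, *On Nemyckii operators and integral representation of local functionals*, Rend. Mat. (7) 3 (1983).
4. J. P. R. Christensen, *Borel structures and a topological zero-one law*, Math. Scand. 29 (1971).
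5. J. S. Ibáñez-Marcos, M. Ludwig, P. Tradacete and I. Villanueva, *Measure-valued valuations on star bodies*, arXiv:2606.30538.
6. W. A. J. Luxemburg and A. C. Zaanen, *Riesz Spaces I*, North-Holland, 1971.
7. I. Villanueva, *Radial continuous rotation invariant valuations on star bodies*, Adv. Math. 291 (2016); arXiv:1503.06064.
8. P. Tradacete and I. Villanueva, *A Jordan-like decomposition theorem for valuations on star bodies*, arXiv:1605.02042. See also *Radial continuous valuations on star bodies and star sets*, arXiv:1611.03345.
9. P. Tradacete and I. Villanueva, *Continuity and representation of valuations on star bodies*, Adv. Math. 329 (2018); arXiv:1709.08959.
10. P. Tradacete and I. Villanueva, *Valuations on Banach lattices*, Int. Math. Res. Not. (2020); arXiv:1711.11558.
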